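\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[$L_p$-Christoffel-Minkowski problem]
{A short proof of uniqueness for the isotropic $L_p$-Christoffel-Minkowski problem with $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of L. Chen states that, for $1-k<p<1$, every strictly convex solution of the $L_p$-Christoffel-Minkowski problem with constant data is constant. We give a short proof. It consists of one second derivative test, carried out with the help of a well-chosen rotation, and Gronwall's inequality. It needs no strong or tensor maximum principle, no derivatives of eigenvalues and no formula for the second derivatives of $\sigma_k$.
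\end{abstract}

\maketitle

{\small {\bf Keywords}: {\it $L_p$-Christoffel-Minkowski problem, uniqueness, rotation invariance.}

{\bf MSC}: {\it Primary 35J60, Secondary 52A20.}}

\section{Introduction}

Prescribing a geometric measure of a convex body usually amounts to solving a fully nonlinear elliptic equation for its support function. In the $L_p$-Brunn-Minkowski theory of Firey and Lutwak \cite{Lu93}, the basic example is the $L_p$-Christoffel-Minkowski problem, which prescribes the $k$-th $L_p$-surface area measure of a body in $\mathbb{R}^{n+1}$, $1\leq k\leq n$. For $p\geq1$ we refer to \cite{Guan03, Guan18, Hu04}. For $p<1$, uniqueness is a delicate matter even for constant data, where the equation is
\begin{equation}\label{CM}
\sigma_k(\nabla^2u+ug)=u^{p-1}\quad\mbox{on}\quad\mathbb{S}^n.
\end{equation}
Here $u>0$, $g$ and $\nabla$ are the round metric and its connection, and $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ of $b=\nabla^2u+ug$. We call $u$ strictly convex if $\lambda_n>0$ everywhere, and we call a point umbilic if $\lambda_1=\lambda_n$ there.

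The case $k=n$ of \eqref{CM} was settled for $-n-1<p<1$ by Brendle-Choi-Daskalopoulos \cite{Br17}, following Choi-Daskalopoulos \cite{Ch16}; Saroglou \cite{Sa22} later gave a proof by symmetrization. Our purpose is to give a simpler proof of the following result of Chen \cite{Chen20}, which covers every $k$.

\begin{theorem}\label{main}
Let $1\leq k\leq n$ and $1-k<p<1$. Then every strictly convex solution $u\in C^4(\mathbb{S}^n)$ of \eqref{CM} is constant.
\end{theorem}

\begin{remark}
The endpoint $p=1-k$ is a separate result of McCoy \cite{M11}, which we neither use nor reprove. Ivaki-Milman \cite{IM23} found a short approach to \eqref{CM} through the Alexandrov-Fenchel inequality, but for $k<n$ they assume that $u$ is even.
\end{remark}

Chen's proof follows the scheme of \cite{Br17, Ch16} and starts from their function
\begin{equation}\label{W}
W=u\lambda_1-\frac{1-a}{2}\big(u^2+|\nabla u|^2\big),\qquad a=\frac{1-p}{k}\in(0,1).
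\end{equation}
Its first step shows that the maximum points of $W$ are umbilic, by combining a second variation inequality for a multiple eigenvalue with the formula for the Hessian of $\sigma_k$. Its second step applies the strong maximum principle near such a point to another curvature quantity $Z$, which requires a second fourth order computation. Gao-Li-Wang \cite{GLW22} extended the theorem to all inverse concave curvature functions and gave two proofs. One follows the same scheme with a different $Z$, and the other relies on a maximum principle for tensors.

We keep the function $W$ and the plan of showing first that its maximum points are umbilic. The simplification comes from two observations.

First, the second step needs no elliptic theory. Replace $\lambda_1$ in \eqref{W} by the mean $f=\big(\sigma_k/\binom nk\big)^{1/k}$ of the eigenvalues, and call the result $V$. By the equation, $V$ depends only on $u$ and $\nabla u$, and a single differentiation gives
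\[
|\nabla V|\leq C(W-V)\leq C(\max W-V).
\]
The right hand side vanishes at an umbilic maximum point of $W$, so it vanishes everywhere by Gronwall's inequality.

Second, in the first step we replace $\lambda_1$ by the Rayleigh quotient of $b$ along a Killing field. We use the rotation of the plane spanned by a top eigenvector of $b$ and the position vector $ux+\nabla u$. Since rotations preserve the equation, the required inequality follows from a supporting hyperplane of $\sigma_k^{1/k}$, and the multiplicity of $\lambda_1$ plays no role. Differentiating along rotations is a classical device (see \cite{CNS85}), and extending an eigenvector with well-chosen first derivatives is the idea behind Andrews' tensor maximum principle \cite{And07}. What we add here is the choice of this particular rotation.

\section{The proof of Theorem \ref{main}}

For a positive semidefinite symmetric $(n+1)\times(n+1)$ matrix $B$, set
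\[
G(B)=c\,\sigma_k(B)^{1/k},\qquad c=\binom nk^{-1/k}.
\]
We quote only the following two classical facts; see \cite{CNS85, Ga59} for the first and \cite[Theorem 52]{HLP} for the second, which is Maclaurin's inequality.

\begin{proposition}\label{sigma}
(1) $G$ is concave on the cone of positive semidefinite matrices.

(2) If $\lambda_1,\dots,\lambda_n>0$, then $c\,\sigma_k(\lambda_1,\dots,\lambda_n)^{1/k}\leq\frac1n\sum_{i=1}^n\lambda_i$.
\end{proposition}

Extend $u$ to $\mathbb{R}^{n+1}\setminus\{0\}$ as a $1$-homogeneous function. We denote Euclidean derivatives of functions by $D$ and by subscripts. On $\mathbb{S}^n$ we have $Du=ux+\nabla u$, while $D^2u$ annihilates $x$ and equals $b$ on $x^\perp$. Thus $D^2u$ has eigenvalues $\lambda_0=0$ and $\lambda_1\geq\dots\geq\lambda_n>0$, and by homogeneity \eqref{CM} becomes
\begin{equation}\label{eq}
G(D^2u)=f,\qquad f:=c\,u^{-a}|x|^{a-1}.
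\end{equation}

Given $x_0\in\mathbb{S}^n$, choose an orthonormal basis $e_0=x_0,e_1,\dots,e_n$ in which $D^2u(x_0)=\mathrm{diag}(\lambda_0,\dots,\lambda_n)$. Sums run from $0$ to $n$ unless indicated otherwise. At $x_0$ we have $u_0=u$, and differentiating the expression for $f$ gives
\begin{equation}\label{f}
\begin{aligned}
\langle Du,Df\rangle&=-f\Big(u+\frac au|\nabla u|^2\Big),\\
uf_{11}&=f\Big(\frac{a(a+1)}{u}u_1^2-a\lambda_1-(1-a)u\Big).
\end{aligned}
\end{equation}
Since $\sigma_k$ is the sum of the principal $k\times k$ minors and $k\leq n$, the derivative of $G$ at $D^2u(x_0)$ is a diagonal matrix with positive entries $\gamma_0,\dots,\gamma_n$. Euler's relation and Proposition \ref{sigma}(1) give
\begin{equation}\label{support}
\sum_i\gamma_i\lambda_i(x_0)=f(x_0),\qquad
\sum_i\gamma_iB_{ii}\geq G(B)\quad\mbox{for all }B\geq0.
\end{equation}
We work with the constant coefficient operator $L=\sum_i\gamma_i\partial_i^2$.

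\begin{lemma}\label{key}
Let $A$ be a skew-symmetric matrix with $Ax_0=e_1$, and define near $x_0$
\[
h(x)=\frac{D^2u(x)(Ax,Ax)}{|Ax|^2}.
\]
Then at $x_0$ we have $Lu=f$, $L(Du)=Df$ and
\begin{equation}\label{Lh}
Lh\geq f_{11}-4\sum_i\gamma_ih_i\langle Ae_i,e_1\rangle-2\sum_i\gamma_i(\lambda_1-\lambda_i)|Ae_i|^2.
\end{equation}
\end{lemma}

\begin{proof}
The Hessian of $x\mapsto u(e^{tA}x)$ is orthogonally conjugate to $D^2u(e^{tA}x)$. Hence, by \eqref{eq} and \eqref{support}, the $C^2$ function
\[
E(t,x)=L\big[u(e^{tA}x)\big]-f(e^{tA}x)
\]
is nonnegative and vanishes at $(0,x_0)$. At that point $E=0$ and $D_xE=0$, which are the two identities. Moreover $\partial_t^2E\geq0$ there, that is,
\[
L\big[h|Ax|^2\big]+L\langle Du,A^2x\rangle\geq f_{11}+\langle Df,A^2x_0\rangle.
\]
By the product rule and $\langle A^2e_i,e_i\rangle=-|Ae_i|^2$, we have at $x_0$
\begin{align*}
L\big[h|Ax|^2\big]&=Lh+4\sum_i\gamma_ih_i\langle Ae_i,e_1\rangle+2\lambda_1\sum_i\gamma_i|Ae_i|^2,\\
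L\langle Du,A^2x\rangle&=\langle Df,A^2x_0\rangle-2\sum_i\gamma_i\lambda_i|Ae_i|^2,
\end{align*}
and \eqref{Lh} follows.
\end{proof}

We now prove Theorem \ref{main}. The function $W=u\lambda_1-\frac{1-a}{2}|Du|^2$ is continuous and $0$-homogeneous, so it attains its maximum $M$ over $\mathbb{R}^{n+1}\setminus\{0\}$ at some $x_0\in\mathbb{S}^n$.

\medskip
\textbf{Step 1}: the point $x_0$ is umbilic.
\medskip

We apply Lemma \ref{key} with
\[
Av=\frac{\langle Du(x_0),v\rangle e_1-\langle e_1,v\rangle Du(x_0)}{u(x_0)}.
\]
Then $\langle Ae_1,e_1\rangle=0$ and $Ae_i=\frac{u_i}{u}(x_0)\,e_1$ for $i\neq1$; in particular $Ax_0=e_1$. Since $h\leq\lambda_1$ with equality at $x_0$, the $C^2$ function
\[
P=uh-\frac{1-a}{2}|Du|^2
\]
has a local maximum at $x_0$. In the rest of this step everything is evaluated at $x_0$. The condition $P_i=0$ reads
\begin{equation}\label{crit}
uh_i+(\lambda_1-\lambda_i)u_i=-a\lambda_iu_i,\qquad 0\leq i\leq n.
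\end{equation}
Using \eqref{Lh} and then \eqref{crit}, we obtain
\begin{align*}
L(uh)&=f\lambda_1+2\sum_i\gamma_iu_ih_i+uLh\\
&\geq f\lambda_1+uf_{11}+2\gamma_1u_1h_1-\frac2u\sum_{i\neq1}\gamma_iu_i\big(uh_i+(\lambda_1-\lambda_i)u_i\big)\\
&=f\lambda_1+uf_{11}-\frac{2a}{u}\gamma_1\lambda_1u_1^2+\frac{2a}{u}\sum_{i\neq1}\gamma_i\lambda_iu_i^2.
\end{align*}
The last sum is nonnegative, and $\gamma_1\lambda_1\leq f$ by \eqref{support}. So \eqref{f} yields
\[
L(uh)\geq(1-a)f\Big(\lambda_1-u-\frac au u_1^2\Big).
\]
On the other hand, $L(Du)=Df$ and \eqref{f} give
\[
\frac12L|Du|^2=\sum_i\gamma_i\lambda_i^2+\langle Du,Df\rangle
\leq\sum_i\gamma_i\lambda_i^2-f\Big(u+\frac au u_1^2\Big).
\]
Therefore
\[
0\geq\frac{LP}{1-a}\geq f\lambda_1-\sum_i\gamma_i\lambda_i^2=\sum_{i=1}^n\gamma_i\lambda_i(\lambda_1-\lambda_i),
\]
which forces $\lambda_1=\dots=\lambda_n$ at $x_0$.

\medskip
\textbf{Step 2}: every point is umbilic.
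\medskip

On $\mathbb{S}^n$ consider
\[
V=uf-\frac{1-a}{2}|Du|^2=c\,u^{1-a}-\frac{1-a}{2}|Du|^2.
\]
By the monotonicity of $\sigma_k$ and Proposition \ref{sigma}(2),
\begin{equation}\label{mean}
\lambda_n\leq f\leq\lambda_1-\frac{\lambda_1-\lambda_n}{n}.
\end{equation}
Hence $V(x_0)=M$ by Step 1, and everywhere on $\mathbb{S}^n$
\begin{equation}\label{gap}
0\leq\frac un(\lambda_1-\lambda_n)\leq u(\lambda_1-f)=W-V\leq M-V.
\end{equation}
Now $\nabla V=(1-a)(f\nabla u-b\nabla u)$, so \eqref{mean} and \eqref{gap} imply
\[
|\nabla V|\leq(\lambda_1-\lambda_n)|\nabla u|\leq C(M-V),\qquad C=n\max_{\mathbb{S}^n}\frac{|\nabla u|}{u}.
\]
Along any great circle issuing from $x_0$, with arc length $s$, the nonnegative function $e^{-Cs}(M-V)$ therefore starts at $0$ and does not increase. So $V\equiv M$, and \eqref{gap} shows that $\lambda_1\equiv\lambda_n$, that is, $b=fg$.

\medskip
If $n\geq2$, the Codazzi equation gives $\nabla_if=\nabla_ib_{jj}=\nabla_jb_{ij}=0$ in an orthonormal frame, where $j\neq i$. Thus $f=c\,u^{-a}$ is constant on $\mathbb{S}^n$, and so is $u$.

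For $n=1$ umbilicity carries no information. This case belongs to Andrews' classification \cite{And03}. For completeness we include a Sturm comparison argument of a kind familiar from the study of self-similar curves (cf. \cite{CZ01}). Suppose that $u$ is a nonconstant $2\pi$-periodic solution of $u''+u=u^{p-1}$, where $0<p<1$. By uniqueness for the initial value problem, each critical point of $u$ is nondegenerate and $u$ is even about it. So minima and maxima alternate at equal distances $\pi/m$ for some positive integer $m$, and we may place a minimum at $\theta=0$. The functions $v=u'$ and $w=uu'$ are then positive on $(0,\pi/m)$, vanish at its endpoints, and satisfy in this interval
\[
v''+v=(p-1)u^{p-2}u'<0,\qquad w''+4w=(p+2)u^{p-1}u'>0.
\]
Multiplying by $\sin m\theta$ and integrating by parts, we find
\[
(1-m^2)\int_0^{\pi/m}v\sin m\theta\,d\theta<0<(4-m^2)\int_0^{\pi/m}w\sin m\theta\,d\theta.
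\]
Thus $1<m<2$, which is impossible. This proves Theorem \ref{main}. \qed

\end{document}
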